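\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\rk}{\operatorname{rk}}

\title{Constrained EF1 Guarantees for Monotone Valuations\\ through the Exchange Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods to $n$ agents with arbitrary monotone valuations, when every good must be allocated and every bundle must be independent in a given matroid. Suppose that the goods can be split into $k$ independent sets. Whether an allocation that is envy-free up to one good (EF1) exists for every $n\ge k$ is a central open question in constrained fair division. The known positive results restrict the matroid, the valuations, or the number of agents to two or three.

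We show that $n\ge 16k^4$ agents suffice for \emph{every} matroid and \emph{all} monotone valuations, however many goods there are. For an intersection of $p$ matroids, $n\ge 16p^3k^4$ agents suffice. We obtain these bounds by reducing the problem, for any downward-closed constraint, to a quantity that does not involve valuations. The \emph{exchange number} of a partition into feasible classes is the least $s$ such that, given $s$ disjoint subsets of one class, any other class can be distributed over them without violating the constraint. We prove that $(s+2)s^2k^4$ agents always suffice, and that $s\le 2p$ for an intersection of $p$ matroids. The range $k\le n<16k^4$ for a single matroid remains open.
\end{abstract}

\section{Introduction}

Many allocation problems restrict what one agent may receive. A student can take only so many courses from one department, and an employee cannot cover two shifts at once. At the same time, it is often required that nothing is left over. Without restrictions, a complete and almost envy-free allocation always exists. With restrictions, even the existence question is poorly understood.

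\paragraph{Constrained Fair Division.} An instance consists of $n$ agents, a set $M$ of $m$ indivisible goods, and a family $\F\subseteq 2^M$ of \emph{feasible} sets that is closed under taking subsets. Agent $i$ has a monotone valuation $v_i$. An \emph{allocation} is a partition $X=\langle X_1,\dots,X_n\rangle$ of all of $M$, and it is feasible if every $X_i$ belongs to $\F$. Throughout, we assume that $M$ has a partition into $k$ feasible sets, so feasible allocations exist whenever $n\ge k$.

\paragraph{EF1 Allocations.} An allocation is \emph{envy-free up to one good} (EF1) if for all agents $i,j$ with $X_j\ne\emptyset$ there is a good $g\in X_j$ with $v_i(X_i)\ge v_i(X_j\setminus\{g\})$~\cite{Budish}. In the absence of constraints, EF1 allocations exist for all monotone valuations~\cite{Lipton}. Following Biswas and Barman~\cite{BB}, much work has asked whether a feasible EF1 allocation exists when $\F$ is a matroid and $n\ge k$. This is open even for additive valuations~\cite{CS}. Progress has come in two directions.
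\begin{itemize}
\item \textbf{Special matroids:} For additive valuations the answer is positive for partition matroids~\cite{BB}. Cookson and Shah~\cite{CS} use reductions to partition matroids to cover transversal matroids and, under stronger assumptions, graphic matroids and gammoids.
\item \textbf{Special agents:} For all matroids the answer is positive when the agents share one additive valuation. This was proved by B\'erczi et al.~\cite{BLRT}, after the tri-valued case in~\cite{ALRV}. Further results concern two or three agents under particular classes of matroids~\cite{DFS,OS,KSV,Dupre}, or Boolean valuations~\cite{SV}.
\end{itemize}
Beyond matroids, Dror et al.~\cite{DFS} show that existence can fail for an intersection of two matroids, and ask which constraints guarantee EF1.

This leaves a more basic question. \emph{Is there a number of agents, depending on $k$ but not on the number of goods, from which on a feasible EF1 allocation is guaranteed?} We know of no published bound of this kind for general matroids and different valuations. Our main result gives one for all monotone valuations, and for intersections of matroids as well.

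\begin{theorem}\label{main}
Let $\F$ consist of the sets that are independent in each of $p$ matroids on $M$, and suppose that $M$ can be partitioned into $k$ feasible sets. If $n\ge 16p^3k^4$, then a feasible EF1 allocation exists for any $n$ agents with monotone valuations. In particular, $n\ge 16k^4$ suffices for a single matroid.
\end{theorem}

Theorem~\ref{main} answers the question in italics. It does not settle the original question, in which $n$ may be as small as $k$, and its proof does not give an efficient algorithm.

We prove the theorem by separating the valuations from the constraint. Only the following number enters the argument.

\begin{definition}\label{def}
Let $\C=(C_1,\dots,C_k)$ be a partition of $M$ into feasible sets, called classes. The \emph{exchange number} $\ex(\C)$ is the smallest integer $s\ge1$ with the following property. For any two distinct classes $C,C'$ and any pairwise disjoint sets $T_1,\dots,T_s\subseteq C$, there is a partition of $C'$ into sets $B_1,\dots,B_s$ such that $T_r\cup B_r\in\F$ for all $r$. Empty sets are allowed throughout.
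\end{definition}

If the property holds for $s$, then it holds for $s+1$, by taking $B_{s+1}=\emptyset$. As an example, let a set be feasible when it has at most $c$ goods. Two disjoint subsets $T_1,T_2$ of one class leave room for $2c-|T_1|-|T_2|\ge c$ further goods, which is enough for any other class. So $\ex(\C)\le2$, whatever $c$ is.

Our first key result converts a bound on the exchange number into an EF1 guarantee. It applies to every downward-closed constraint.

\begin{theorem}\label{reduction}
Suppose that $M$ has a partition $\C$ into $k$ feasible sets with $\ex(\C)\le s$. If $n\ge (s+2)s^2k^4$, then a feasible EF1 allocation exists for any $n$ agents with monotone valuations.
\end{theorem}

The second shows that the exchange number of a matroid intersection depends only on the number of matroids.

\begin{theorem}\label{bound}
If $\F$ is an intersection of $p$ matroids, then $\ex(\C)\le 2p$ for every partition $\C$ into feasible sets.
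\end{theorem}

Since $(2p+2)(2p)^2\le 16p^3$, Theorems~\ref{reduction} and~\ref{bound} give Theorem~\ref{main}.

\subsection{Fewer agents and different constraints}

The method also applies in three neighboring settings.

\begin{theorem}\label{ext}
Let all valuations be monotone.
\begin{enumerate}
\item[(a)] Let $\F$ be a matroid with a partition into $k$ independent sets. If at least $8k^2$ agents have the same valuation, then a feasible EF1 allocation exists, whatever the valuations of the other agents.
\item[(b)] For the same $\F$ and any $n\ge16$, there is an EF1 allocation in which every bundle is a union of $\lceil 4k/n^{1/4}\rceil$ independent sets.
\item[(c)] Let each agent be constrained by one of $p$ matroids, each of which has a partition into $k$ independent sets. If $n\ge 256p^7k^4$, then there is an EF1 allocation in which every agent's bundle is independent in her matroid.
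\end{enumerate}
\end{theorem}

\subsection{Further Related Work}

Chaudhury, Garg, Mehlhorn, Mehta and Misra~\cite{CGMMM} introduced the rainbow cycle number to bound the number of unallocated goods in approximate EFX allocations. Sivashankar~\cite{Siv} has since shown that this number is linear. Parts of our proof resemble two devices of~\cite{CGMMM}, described in Section~\ref{tech}.

Cookson, Ebadian and Shah~\cite{CES} study approximate EF1 together with efficiency under matroid constraints. Conflict graphs, which are intersections of partition matroids, are studied in~\cite{HH,Equbal,MS}. Haviv~\cite{Haviv} gives conditions on the number of agents that guarantee EF1 under conflicts when the agents share their preferences.

Connected EF1 allocations of a path were introduced by Bil\`o et al.~\cite{Bilo}, and Igarashi~\cite{Igarashi} proved that they exist for any number of agents. Orderings of a matroid in which all short intervals are independent go back at least to the work of van den Heuvel and Thomass\'e~\cite{HT} and the references there. Such orderings ignore the valuations, and we show in Section~\ref{limits} that this is not enough for our purpose.

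\medskip
\noindent\textbf{Organization.} Section~\ref{tech} explains the ideas, and Section~\ref{prelim} states the results that we use. Sections~\ref{red} and~\ref{bounds} prove Theorems~\ref{reduction} and~\ref{bound}. Section~\ref{extensions} proves Theorem~\ref{ext}, and Section~\ref{limits} discusses the limits of the method.

\section{Our Techniques}\label{tech}

We arrange the goods on a line and take a connected EF1 allocation of that line. Igarashi's theorem supplies one, but says nothing about the lengths of its intervals. The task is to choose the line so that every such allocation is feasible.

\paragraph{High-demand sets act as separators.} Chaudhury et al.~\cite{CGMMM} fix a threshold $d$ and call a good high-demand if more than $d$ agents find it valuable. They then choose $d$ to balance two bounds, one of which does not involve valuations. We use such a threshold too, but for sets of goods, and it is the high-demand sets that help us.

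We cut almost all goods into a bounded number of \emph{cores}. A set is high-demand if at least $d$ agents like it as much as every core. We choose $d$ so large that, in any connected allocation, fewer than $d$ bundles fail to lie inside a core. Then one of these $d$ agents holds part of a single core. If another agent's interval ran across the high-demand set, she would envy it even after the removal of an end good. So no bundle runs across a high-demand set.

\paragraph{Returning to a hub.} A bundle can still reach from one separator to the next, so consecutive separators must be compatible. In their bound on the rainbow cycle number, Chaudhury et al.\ build a walk that returns to one fixed part between any two other parts, and they reserve disjoint representatives for the different returns. Our line has this shape. We find many disjoint high-demand sets inside one class, the \emph{hub}, and return to a fresh one between any two stretches taken from the classes. The exchange number says into how many stretches a class must be split to fit between its separators. The rainbow cycle number itself is not needed.

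\section{Preliminaries and Tools}\label{prelim}

A valuation $v\colon2^M\to\mathbb R_{\ge0}$ is \emph{monotone} if $v(\emptyset)=0$ and $v(S)\le v(T)$ for $S\subseteq T$. It is \emph{strictly monotone} if the inequality is strict for $S\subsetneq T$. A \emph{line} is a linear order of $M$. An \emph{interval} is a possibly empty set of consecutive goods, and an allocation is \emph{connected} if all its bundles are intervals.

\begin{lemma}[Igarashi~\cite{Igarashi}]\label{igarashi}
For every line and any number of agents with monotone valuations, there is a connected allocation $X$ with the following property. For all agents $i,j$ with $X_j\ne\emptyset$, we have $v_i(X_i)\ge v_i(X_j\setminus\{g\})$ for $g$ the first or the last good of $X_j$.
\end{lemma}

The next tool concerns a divisible cake, that is, a real interval. In each partition of the cake into contiguous pieces, a player prefers one or more pieces. She is \emph{hungry} if she never prefers a piece of length zero. Her preferences are \emph{closed} if a piece that she prefers along a convergent sequence of partitions is also preferred in the limit.

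\begin{lemma}[Segal-Halevi and Suksompong~\cite{SS}]\label{groups}
Let $Q$ and $d$ be positive integers. For any $Qd$ hungry players with closed preferences, there are a partition of the cake into $Q$ contiguous pieces and a partition of the players into $Q$ groups of size $d$ such that every player in group $q$ prefers piece $q$.
\end{lemma}

For $p=1$, the last tool is Rado's theorem~\cite{Rado}.

\begin{lemma}[Aharoni and Berger~\cite{AB}]\label{ab}
Let $\mathcal N_1,\dots,\mathcal N_p$ be matroids on a finite set that is partitioned into parts $V_g$, $g\in G$. Suppose that for every $A\subseteq G$ the union $\bigcup_{g\in A}V_g$ contains a set of size at least $p|A|$ that is independent in all $p$ matroids. Then some set that is independent in all $p$ matroids contains exactly one element of each part.\footnote{This is the topological form of Hall's theorem~\cite{AH,AB} combined with the bound $\eta\ge\nu/p$ of~\cite{AB}. Here $\eta$ is the connectivity of the complex of common independent sets plus two, and $\nu$ is the largest size of a common independent set.}
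\end{lemma}

\section{Relating the Number of Agents to the Exchange Number}\label{red}

This section proves Theorem~\ref{reduction}. Fix a partition $\C=(C_1,\dots,C_k)$ with $\ex(\C)\le s$.

If $k=1$, then every set is feasible and Lemma~\ref{igarashi} applies directly. If $m\le n$, we give each agent at most one good, which is feasible and EF1. We may also replace each $v_i(S)$ by $v_i(S)+\delta|S|$. For sufficiently small $\delta>0$ this preserves every strict inequality between the values of two sets, so an EF1 allocation for the new valuations is EF1 for the old ones. We therefore assume that
\begin{equation}\tag{$*$}
k\ge2,\qquad m>n,\qquad\text{and all valuations are strictly monotone.}
\end{equation}
Put
\[
Q=sk^2\qquad\text{and}\qquad d=(s+2)Q .
\]
The hypothesis of the theorem says that $n\ge Qd$. In particular, $m\ge Q$.

\paragraph{Cores and high-demand sets.} Let $L_0=(g_1,\dots,g_m)$ be a line that lists $C_1$, then $C_2$, and so on, each in an arbitrary order.

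\begin{lemma}\label{pieces}
There are pairwise disjoint nonempty intervals $S_1,\dots,S_Q$ of $L_0$, and intervals $K_q\subseteq S_q$, such that
\begin{enumerate}
\item at most $Q-1$ goods lie outside $K_1\cup\dots\cup K_Q$, and
\item for every $q$, at least $d$ agents $i$ satisfy $v_i(S_q)\ge v_i(K_{q'})$ for all $q'\in[Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the cake be $[0,m]$, with $g_r$ occupying $[r-1,r]$. For a piece $I$, let $\lambda_r(I)$ be the length of $I\cap[r-1,r]$, and define
\[
K(I)=\{g_r:\lambda_r(I)=1\},\qquad S(I)=\{g_r:\lambda_r(I)>1/2\}.
\]
Both sets are intervals of $L_0$. Form a random set that contains each $g_r$ independently with probability $\max(0,2\lambda_r(I)-1)$, and let $\tilde v_i(I)$ be its expected value to agent $i$. The random set always lies between $K(I)$ and $S(I)$, so
\begin{equation}\label{sandwich}
v_i(K(I))\le\tilde v_i(I)\le v_i(S(I)).
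\end{equation}

Select any $Qd$ agents. In a partition of the cake into $Q$ pieces, let agent $i$ prefer the pieces that maximize $\tilde v_i$. These preferences are closed, because $\tilde v_i(I)$ is continuous in the endpoints of $I$.

The $Q-1$ cuts lie in the interior of at most $Q-1$ unit intervals, and every other good belongs to $K(I)$ for some piece $I$. Since $m\ge Q$, some piece has $K(I)\neq\emptyset$, and hence has positive value to every agent. By~\eqref{sandwich}, every preferred piece $I$ therefore has $S(I)\ne\emptyset$. In particular, the agents are hungry.

Take the pieces $I_1,\dots,I_Q$ and the groups given by Lemma~\ref{groups}, and set $S_q=S(I_q)$ and $K_q=K(I_q)$. Each $S_q$ is nonempty because $I_q$ is preferred by some agent. The sets $S_q$ are disjoint because two pieces cannot both cover more than half of a unit interval. Property~1 was shown in the previous paragraph. Finally, for $i$ in group $q$ and any $q'$,
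\[
v_i(S_q)\ge\tilde v_i(I_q)\ge\tilde v_i(I_{q'})\ge v_i(K_{q'}).\qedhere
\]
\end{proof}

We call $K_1,\dots,K_Q$ the \emph{cores}, and a good in no core \emph{loose}. The sets $S_q$ are the \emph{high-demand sets}, and the agents in property~2 are the \emph{supporters} of $S_q$.

\begin{observation}\label{hub}
Some class contains at least $sk$ of the high-demand sets.
\end{observation}

\begin{proof}
The line $L_0$ passes from one class to another at most $k-1$ times, and the intervals $S_q$ are disjoint. So at least $Q-(k-1)>k(sk-1)$ of them lie within a single class each. Now apply the pigeonhole principle to the $k$ classes.
\end{proof}

\paragraph{The second line.} Call such a class $C_h$ the \emph{hub}, and put $b=sk$. Choose $b-1$ high-demand sets inside the hub, and call them the \emph{separators} $H_1,\dots,H_{b-1}$. Set $H_0=H_b=\emptyset$.

We distribute the remaining goods over \emph{gaps} $B_1,\dots,B_b$. The $s$ gaps with indices $c,\,c+k,\dots,c+(s-1)k$ are reserved for the class $C_c$.
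\begin{itemize}
\item Let $c\ne h$. The $s$ reserved indices $j$ differ by at least $k\ge2$, so the sets $H_{j-1}\cup H_j$ are pairwise disjoint subsets of $C_h$. By Definition~\ref{def}, we can partition $C_c$ into the $s$ reserved gaps so that each set $H_{j-1}\cup B_j\cup H_j$ is feasible.
\item For $c=h$, put all goods of $C_h$ outside the separators into $B_h$, and leave the other reserved gaps empty. For these indices $j$, the set $H_{j-1}\cup B_j\cup H_j$ is a subset of $C_h$, and hence feasible.
\end{itemize}
Thus every \emph{window} $W_j=H_{j-1}\cup B_j\cup H_j$, $j\in[b]$, is feasible. We refer to gaps and separators together as \emph{blocks}. Let $L$ be the line
\[
B_1,\ H_1,\ B_2,\ H_2,\ \dots,\ H_{b-1},\ B_b ,
\]
in which the goods of each block appear in the order that they have in $L_0$.

Call a bundle \emph{plain} if it is a subset of some core. The empty bundle is plain. Although $L$ breaks up the cores, it does so in few places.

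\begin{observation}\label{plain}
In any connected allocation of $L$, fewer than $d$ bundles are not plain.
\end{observation}

\begin{proof}
A \emph{run} is a nonempty intersection of a core with a block. A core is an interval of $L_0$, and each block keeps the order of $L_0$. So every run is an interval of $L$.

We count the runs. The cores are disjoint intervals of $L_0$, so at most $Q+k-1$ pairs of a core and a class intersect. A pair whose class is not the hub gives at most $s$ runs, since that class occupies $s$ gaps. A pair $(K_q,C_h)$ gives one run, because $S_q\supseteq K_q$ either is a separator or is disjoint from all separators. Hence there are at most $s(Q+k-1)$ runs.

Mark every loose good and the last good of every run. A nonempty interval of $L$ without a marked good starts in a run and stops before the end of that run, so it is plain. The bundles are disjoint, and so the number of bundles that are not plain is at most the number of marked goods. This is at most
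\[
(Q-1)+s(Q+k-1)<(s+1)Q+sk\le(s+2)Q=d.\qedhere
\]
\end{proof}

We say that a bundle \emph{crosses} a separator if it contains the separator together with a good before it and a good after it in $L$.

\begin{lemma}\label{nocross}
Let $X$ be an allocation given by Lemma~\ref{igarashi} for the line $L$ and all $n$ agents. Then no bundle of $X$ crosses a separator.
\end{lemma}

\begin{proof}
Suppose that $X_a$ crosses the separator $S_q$. This set has at least $d$ supporters, so by Observation~\ref{plain} one of them, say $i$, has a plain bundle $X_i\subseteq K_{q'}$. Then
\[
v_i(X_i)\le v_i(K_{q'})\le v_i(S_q).
\]
Now let $g$ be either end good of $X_a$. Since $X_a$ has a good on each side of $S_q$, the set $X_a\setminus\{g\}$ properly contains $S_q$. By strict monotonicity,
\[
v_i(X_a\setminus\{g\})>v_i(S_q)\ge v_i(X_i).
\]
This holds for both end goods, contrary to Lemma~\ref{igarashi}.
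\end{proof}

\paragraph{Putting it together.} Let $X$ be as in Lemma~\ref{nocross}. It allocates all goods and is EF1, so it remains to check feasibility. Consider a nonempty bundle $X_a$, and let $j\in[b]$ be the index for which its first good lies in $H_{j-1}\cup B_j$. If its last good were outside $W_j$, then $j<b$ and that good would come after $H_j$. The bundle would then cross $H_j$, which Lemma~\ref{nocross} excludes. Hence $X_a\subseteq W_j$. Since $W_j$ is feasible, so is $X_a$. This proves Theorem~\ref{reduction}.

\section{Bounds on the Exchange Number}\label{bounds}

We now prove Theorem~\ref{bound}. For one matroid it is a form of the classical multiple exchange property; see Greene and Magnanti~\cite{GM}.

Let $\F$ be the intersection of matroids $\mathcal M_1,\dots,\mathcal M_p$, and put $s=2p$. Fix distinct classes $C,C'$ and pairwise disjoint sets $T_1,\dots,T_s\subseteq C$. For each $\ell\in[p]$, define a matroid $\mathcal N_\ell$ on $C'\times[s]$ as follows. A set $Y$ is independent in $\mathcal N_\ell$ if
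\[
T_r\cup\{g:(g,r)\in Y\}\quad\text{is independent in $\mathcal M_\ell$ for every $r\in[s]$.}
\]
This is the direct sum, over $r$, of the contractions $\mathcal M_\ell/T_r$ restricted to $C'$.

\begin{observation}\label{rank}
For every $A\subseteq C'$ and every $\ell$, the rank of $A\times[s]$ in $\mathcal N_\ell$ is at least $(s-1)|A|$.
\end{observation}

\begin{proof}
Let $\rk$ be the rank function of $\mathcal M_\ell$, and let $U_r=T_1\cup\dots\cup T_r$. For $2\le r\le s$, the sets $A\cup U_{r-1}$ and $A\cup T_r$ intersect in $A$. So submodularity gives
\[
\rk(A\cup U_{r-1})+\rk(A\cup T_r)\ge\rk(A\cup U_r)+\rk(A).
\]
We add these inequalities. The sets $A\subseteq C'$ and $U_s\subseteq C$ are independent, so we obtain
\[
\sum_{r=1}^s\rk(A\cup T_r)\ge\rk(A\cup U_s)+(s-1)\rk(A)\ge\sum_{r=1}^s|T_r|+(s-1)|A|.
\]
The rank of $A\times[s]$ in $\mathcal N_\ell$ equals $\sum_r\bigl(\rk(A\cup T_r)-|T_r|\bigr)$, and the claim follows.
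\end{proof}

Fix $A\subseteq C'$. For each $\ell$, take a largest subset of $A\times[s]$ that is independent in $\mathcal N_\ell$. By Observation~\ref{rank}, it omits at most $|A|$ elements. The intersection of these $p$ subsets is independent in every $\mathcal N_\ell$ and has at least $(s-p)|A|=p|A|$ elements.

Lemma~\ref{ab} therefore applies to the parts $V_g=\{g\}\times[s]$, $g\in C'$. It yields a common independent set $Y$ with exactly one pair $(g,r)$ for each $g\in C'$. The sets $B_r=\{g:(g,r)\in Y\}$ partition $C'$, and each $T_r\cup B_r$ is independent in all of $\mathcal M_1,\dots,\mathcal M_p$. Thus $\ex(\C)\le2p$, which proves Theorem~\ref{bound}.

\paragraph{Lower bound on the exchange number.} The bound is tight up to a factor of two. Take goods $z,y_1,\dots,y_p$, and let $\mathcal M_\ell$ be the partition matroid whose only circuit is $\{z,y_\ell\}$. Consider the classes $C=\{y_1,\dots,y_p\}$ and $C'=\{z\}$. The good $z$ cannot be added to any of the $p$ sets $T_r=\{y_r\}$, so the exchange number of this partition is at least $p+1$.

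\section{EF1 Allocations with Fewer Agents or Different Constraints}\label{extensions}

We prove the three parts of Theorem~\ref{ext} in turn.

\paragraph{Agents who share a valuation.} For a matroid we have $s=2$, so $Q=2k^2$ and $d=8k^2$. Suppose that $d$ agents have the valuation $v$. This remains true after the perturbation that leads to $(*)$, and $(*)$ gives $m>n\ge d\ge Q$. Run the proof of Lemma~\ref{pieces} with $Q$ copies of $v$ in groups of size one. It gives $v(S_q)\ge v(K_{q'})$ for all $q$ and $q'$. So each of the $d$ agents supports every $S_q$, and the conclusion of Lemma~\ref{pieces} holds. The bound $n\ge Qd$ was used nowhere else in Section~\ref{red}. This proves~(a).

\paragraph{Relaxing the constraint.} Let $n\ge16$, and put $k'=\lfloor n^{1/4}/2\rfloor$ and $c=\lceil4k/n^{1/4}\rceil$. Then $k'\ge n^{1/4}/4$, so $ck'\ge k$. By the matroid union theorem, the unions of $c$ independent sets form a matroid, and $M$ can be partitioned into $k'$ such unions. Since $n\ge16(k')^4$, Theorem~\ref{main} gives~(b).

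\paragraph{Different matroids.} Aharoni, Berger, Guo and Kotlar~\cite{ABGK} prove the following. If each of $p$ matroids on $M$ has a partition into $k$ independent sets, then $M$ has a partition into $(2p-1)k$ sets that are independent in all of them. Since $16p^3((2p-1)k)^4\le256p^7k^4$, Theorem~\ref{main} gives an EF1 allocation whose bundles are independent in all $p$ matroids. This proves~(c).

\section{Limitations of the Approach}\label{limits}

Two features of our result are unavoidable. The first is that the line must depend on the valuations, however many agents there are.

\begin{observation}
For every $n\ge2$ there is a matroid with $k=2$ such that, for every line, some identical additive valuations admit no feasible connected EF1 allocation.
\end{observation}

\begin{proof}
Take $2n$ goods, and let a set be feasible if it has at most $n$ goods. Given a line, let its first $n$ goods have value $1$ and the others value $0$. In an EF1 allocation, each agent receives exactly one good of value $1$. If the allocation is connected, the bundle containing the last good then has $n+1$ goods.
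\end{proof}

The second is that the number of agents must grow with $p$. The following example is due to Hummel and Hetland~\cite{HH}. Take the $p\ge2$ matroids from the end of Section~\ref{bounds}, for which $k=2$. Let $n=p$ agents value each $y_\ell$ at $1$ and $z$ at $0$. The agent who holds $z$ holds nothing else, so another agent holds two goods of value $1$, and EF1 fails.

The exponent of $k$, on the other hand, may well be an artifact of the proof. We need about $k$ separators in a single class, which requires about $k^2$ high-demand sets. Each of them needs about as many supporters as there are cores, which costs another factor of $k^2$. We leave open whether $O(k)$ agents suffice for every matroid, and whether $k$ agents do.

\end{document}
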